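\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathscr H}
\newcommand{\Sch}{\mathscr S}
\newcommand{\Alg}{\mathfrak A}
\newcommand{\Ww}{\mathcal W}
\newcommand{\WR}{\mathcal W_{\mathrm R}}
\newcommand{\WO}{\mathbb W}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\ots}{\otimes\dots\otimes}
\DeclareMathOperator{\supp}{supp}

\title{Wave Operators and Asymptotic Completeness\\
in Warped Wedge-Local Quantum Field Theories\\
via Uniform Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duell and Dybalski proved that a Buchholz-Lechner-Summers deformation of a massive
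wedge-local quantum field theory multiplies its $n$-particle wave operators by an explicit
phase. They concluded that ordered asymptotic completeness survives the deformation and
holds for the Grosse-Lechner models in every dimension. We give a short proof of these
results under the same hypotheses. Haag-Ruelle approximants are values of a vector-valued
distribution, and the deformation multiplies the test function by a smooth,
time-independent factor. The uniform boundedness principle carries the Haag-Ruelle limit
from product test functions to all test functions. This replaces the uniform commutator and
cluster estimates of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum field theory (QFT) is asymptotically complete if its incoming and its outgoing
scattering states each span the Hilbert space. Few interacting models are known to have this
property. Lechner verified it for local two-dimensional models with factorizing $S$-matrix
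\cite{Le08}. In higher dimensions there are examples among the theories whose observables
are localized only in wedges. They come from the deformation of the free field found by
Grosse and Lechner \cite{GL07}, which Buchholz, Lechner and Summers extended to general
theories \cite{BS08,BLS11}. We speak of GL-models and BLS-deformations, respectively.

The effect of the deformation on two-particle scattering was computed in \cite{GL07,BS08},
and massless two-dimensional theories were treated in \cite{DT11}. After Duell had
constructed wedge-local scattering states for every particle number \cite{Du18}, Duell and
Dybalski \cite{DD23} showed that the wave operators of the deformed and the initial model
are related by
\begin{equation}\label{eq:intro}
  \WO^\pm_{Q}=\WO^\pm_{0}\,S_Q,\qquad
  S_Q=\prod_{j<k}\ee^{\ii P_j\cdot QP_k}.
\end{equation}
Here $Q$ is the deformation matrix and $P_k$ is the energy-momentum of the $k$-th particle.
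Their results on the $S$-matrix and on asymptotic completeness are consequences of this
identity.

The difficulty in proving \eqref{eq:intro} is an exchange of limits. A deformed
scattering-state approximant is an integral over products of undeformed Haag-Ruelle
operators, each translated by a different vector. Every such product converges on the vacuum
as the time $\tau$ tends to infinity. But the available bounds on the operator norms grow
with $\tau$, so there is no obvious majorant. In \cite[Sec.~3.2]{DD23}, which contains the
only proof known to us, an iterated oscillatory integral is regularized by differential
operators and split into a region of size proportional to $\tau$ and its complement. The
inner region is controlled by going back into the proof of the Haag-Ruelle theorem and making
its commutator and cluster estimates uniform in the translations. A further oscillatory
integral identifies the limit.

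In the present paper we show that the required uniformity is automatic. In momentum space the
undeformed and the deformed approximants have the form
\begin{equation}
  T_\tau(g_1\ots g_n)\qquad\text{and}\qquad T_\tau(\sigma_Q\cdot g_1\ots g_n),
\end{equation}
with one and the same vector-valued distribution $T_\tau$ and the smooth function
$\sigma_Q=\prod_{j<k}\ee^{\ii p_j\cdot Qp_k}$. The Haag-Ruelle theorem says that $T_\tau$
converges on product test functions with ordered supports. By Baire's theorem, distributions
which converge on product test functions converge on all test functions. Inserting
$\sigma_Q\cdot g_1\ots g_n$ gives \eqref{eq:intro}.

The complete argument is in Section~\ref{sec:proof}. It quotes only the two results which are
needed to state \eqref{eq:intro}: the existence of the deformed model \cite{BLS11} and the
existence of wave operators \cite{Du18}. The latter is used for fixed operators and fixed test
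functions, without any uniformity or rate of convergence. No lemma proved in \cite{DD23} is
used.

Both ingredients of the argument have predecessors. That the deformation twists the tensor
product of test functions is due to Grosse and Lechner \cite{GL08} and Soloviev \cite{So08}
for Wightman fields. Lemma~\ref{lem:twist} is a version of this fact for bounded operators,
closely related to the Rieffel product formula of \cite{BLS11}. Lemma~\ref{lem:ubp} is
standard distribution theory, a multilinear form of the Banach-Steinhaus theorem. Haag-Ruelle
limits with non-product test functions go back to Hepp \cite{He65} in local Wightman theory.
Our contribution is the observation that these two facts make the estimates of \cite{DD23}
unnecessary.

\section{Preliminaries on Wedge-local QFT and its Scattering States}

\subsection{Framework and Notation}

Let $d=s+1\geq2$ and $x\cdot y=x^0y^0-\mathbf x\cdot\mathbf y$. Wedges are the Poincar\'e
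transforms of $\WR=\{x\in\R^d:|x^0|<x^1\}$, and $\Ww'$ is the causal complement of $\Ww$. A
wedge is \emph{centered} if its edge contains the origin. In that case $\Ww+\Ww\subset\Ww$ and
$\Ww'=-\Ww$.

A \emph{massive wedge-local QFT} (wQFT) consists of von Neumann algebras $\Alg(\Ww)$ on a
Hilbert space $\Hi$, translations $U(x)=\ee^{\ii P\cdot x}$ with spectral measure $E$, and a
unit vector $\Omega$. With $\alpha_x(A)=U(x)AU(x)^*$ we assume, as in \cite{DD23},
\begin{align*}
 &\textbf{Isotony}&&\Alg(\Ww_1)\subset\Alg(\Ww_2)\ \text{ if }\ \Ww_1\subset\Ww_2,\\
 &\textbf{Wedge duality}&&\Alg(\Ww')=\Alg(\Ww)',\\
 &\textbf{Covariance}&&\alpha_x(\Alg(\Ww))=\Alg(\Ww+x),\\
 &\textbf{Vacuum}&&E(\{0\})\Hi=\mathbb C\Omega,\quad\overline{\Alg(\Ww)\Omega}=\Hi,\\
 &\textbf{Mass gap}&&H_m\subset\supp E\subset\{0\}\cup H_m\cup\{p:p^0\geq(\mathbf p^2+M^2)^{1/2}\}.
\end{align*}
Here $0<m<M$, $H_m=\{p:p^0=\omega(\mathbf p)\}$ and $\omega(\mathbf p)=(\mathbf p^2+m^2)^{1/2}$.
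The one-particle space is $\Hi_1=E(H_m)\Hi$. Lorentz covariance is not required.

Our test functions live in momentum space. For $g\in\Sch(\R^d)$ and a bounded operator $A$ we
define $\check g$ and the strong integral $A[g]$ by
\begin{equation}
  g(p)=\int\dd x\,\check g(x)\,\ee^{\ii p\cdot x},\qquad
  A[g]:=\int\dd x\,\check g(x)\,\alpha_x(A).
\end{equation}
The notation $\check G$ is also used for functions of several momenta. With
$e_x(p):=\ee^{\ii p\cdot x}$ we have
\begin{equation}\label{eq:smear}
  A[g]\Omega=g(P)A\Omega,\qquad\alpha_x(A[g])=A[e_xg].
\end{equation}
In particular $A[g]$ is \emph{regular}, which means that $x\mapsto\alpha_x(A[g])$ is smooth in
norm.

\subsection{Warped Convolutions and the Deformed Model}

Let $Q$ be a real matrix with $p\cdot Qq=-q\cdot Qp$. The warped convolution of a regular
operator $A$ is defined on vectors $\Psi$ of bounded energy by
\begin{equation}\label{eq:warp}
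  A_Q\Psi:=\lim_{\epsilon\to0}\int\frac{\dd x\,\dd y}{(2\pi)^d}\,
  \eta(\epsilon x,\epsilon y)\,\ee^{-\ii x\cdot y}\,U(x)\,\alpha_{Qy}(A)\Psi,
\end{equation}
where $\eta\in\Sch(\R^{2d})$ and $\eta(0,0)=1$. To deform a wQFT $\Alg^0$, fix $\kappa\geq0$ and
let $Q_{\WR}x=(\kappa x^1,\kappa x^0,0,\dots,0)$. For $d=4$ the last two entries may also be
$\kappa'x^3,-\kappa'x^2$ with $\kappa'\in\R$. The matrices for the other wedges are determined by
$Q_{\Lambda\Ww+a}=\Lambda Q_\Ww\Lambda^{-1}$ for proper orthochronous $\Lambda$, and by
$Q_{\Ww'}=-Q_\Ww$.

\begin{Thm}[{\cite[Sec.~2 and Thm.~4.2]{BLS11}}]\label{thm:bls}
The limit \eqref{eq:warp} exists, is independent of $\eta$, and defines a bounded operator with
$A_Q\Omega=A\Omega$ and $\alpha_x(A_Q)=(\alpha_x(A))_Q$. The algebras
\[
  \Alg^Q(\Ww):=\{A_{Q_\Ww}:A\in\Alg^0(\Ww)\text{ regular}\}''
\]
form a wQFT with the same $\Hi$, $U$ and $\Omega$.
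\end{Thm}

\noindent This is the translation-covariant form of the theorem, as recalled in
\cite[Sec.~2.2]{DD23}.

\subsection{Ordered Scattering States}

For each centered wedge $\Ww$ we fix an orthochronous Lorentz frame in which $\Ww=\WR$. (For the
left wedge in $d=2$ this involves a spatial reflection.) In this frame let
\begin{equation}
  v(p):=p^1/\omega(\mathbf p),\qquad u_\tau(p):=\ee^{\ii\tau(p^0-\omega(\mathbf p))}.
\end{equation}
For sets of momenta we write $K\succ K'$, or $K'\prec K$, if $v(p)>v(p')$ for all $p\in K$ and
$p'\in K'$. This is the precursor ordering of velocity supports used in \cite{Du18,DD23}. On
$H_m$ it is decided by the sign of $p^1p'^0-p^0p'^1$, so it does not depend on the choice of
frame. It is reversed when $\Ww$ is replaced by $\Ww'$.

Let $P_k$ be the energy-momentum operator of the $k$-th factor of $\Hi_1^{\otimes n}$. The
\emph{ordered Fock space} $\Gamma^\succ_\Ww\subset\bigoplus_{n\geq0}\Hi_1^{\otimes n}$ is the
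closed span of the vectors $\psi_1\ots\psi_n$ with $\psi_k\in E(K_k)\Hi_1$ and compact sets
$K_1\succ\dots\succ K_n$. Its $n$-particle part is the spectral subspace of $(P_1,\dots,P_n)$ for
the open set
\begin{equation}\label{eq:sector}
  \{(p_1,\dots,p_n):v(p_1)>\dots>v(p_n)\},
\end{equation}
because this set is a countable union of such products $K_1\times\dots\times K_n$. The opposite
ordering defines $\Gamma^\prec_\Ww=\Gamma^\succ_{\Ww'}$.

An operator $A\in\Alg(\Ww)$ is \emph{swappable} if $A\Omega=A^\perp\Omega$ for some
$A^\perp\in\Alg(\Ww'+a)$ and $a\in\R^d$.

\begin{Thm}[wedge-local Haag-Ruelle theorem \cite{Du18}]\label{thm:hr}
In a wQFT the vectors $A\Omega$ with swappable $A\in\Alg(\Ww)$ are dense in $\Hi$. There are an
open set $\Nn$ with $\Nn\cap\supp E=H_m$ and an isometry $\WO^+_\Ww:\Gamma^\succ_\Ww\to\Hi$ such
that, in norm,
\begin{equation}\label{eq:hr}
  \lim_{\tau\to+\infty}A_1[u_\tau g_1]\cdots A_n[u_\tau g_n]\Omega
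  =\WO^+_\Ww\big(g_1(P)A_1\Omega\ots g_n(P)A_n\Omega\big)
\end{equation}
for all swappable $A_k\in\Alg(\Ww)$ and all $g_k\in\Cc(\Nn)$ with
$\supp g_1\succ\dots\succ\supp g_n$. With the opposite ordering and $\tau\to-\infty$, the same
holds for an isometry $\WO^-_\Ww:\Gamma^\prec_\Ww\to\Hi$.
\end{Thm}

The density statement is credited to Buchholz in \cite{Du18}. The limit is formulated there, and
in \cite[Sec.~2.3]{DD23}, in position space. One takes an auxiliary function $\chi\in\Cc(\Nn)$ and
Klein-Gordon solutions
$f_k(t,\mathbf x)=(2\pi)^{-s}\int\dd\mathbf p\,\tilde f_k(\mathbf p)\,
\ee^{\ii\mathbf p\cdot\mathbf x-\ii\omega(\mathbf p)t}$, where the $\tilde f_k\in\Cc(\R^s)$ have
ordered supports. The Haag-Ruelle operators are then
\[
  B_{k\tau}(f_k)=\int\dd\mathbf x\,f_k(\tau,\mathbf x)\,\alpha_{(\tau,\mathbf x)}(A_k[\chi])
  =A_k[u_\tau\tilde f_k\chi].
\]
To obtain \eqref{eq:hr}, let $\chi=g_1+\dots+g_n$ and let $\tilde f_k=1$ on the spatial projection
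of $\supp g_k$. Ordered supports are disjoint, so $\tilde f_k\chi=g_k$.

The product vectors on the right of \eqref{eq:hr} are total in $\Gamma^\succ_\Ww$. Indeed, given
$\psi_k\in E(K_k)\Hi_1$ as above, choose $g_k$ with ordered supports and $g_k=1$ on $K_k\cap H_m$,
and approximate $\psi_k$ by $A_k\Omega$. Thus \eqref{eq:hr} determines the wave operators.

\section{$N$-Particle Scattering after a BLS-Deformation}

\subsection{The Wave Operator Identity}

Let $\Alg^0$ be a wQFT and $\Alg^Q$ its BLS-deformation. The two models have the same ordered Fock
spaces, and we may use one set $\Nn$ for both. We denote their wave operators by $\WO^\pm_{0,\Ww}$
and $\WO^\pm_{Q,\Ww}$. On $\Hi_1^{\otimes n}$ let
\begin{equation}
  S_Q:=\sigma_Q(P_1,\dots,P_n),\qquad
  \sigma_Q(p_1,\dots,p_n):=\prod_{1\leq j<k\leq n}\ee^{\ii p_j\cdot Qp_k}.
\end{equation}
As $S_Q$ commutes with the spectral projections of $(P_1,\dots,P_n)$, it restricts to a unitary on
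$\Gamma^\succ_\Ww$ and on $\Gamma^\prec_\Ww$, with inverse $S_{-Q}$.

\begin{Thm}[Duell-Dybalski]\label{thm:main}
For every centered wedge $\Ww$,
\begin{equation}\label{eq:main}
  \WO^+_{Q,\Ww}=\WO^+_{0,\Ww}\,S_{Q_\Ww}\ \text{ on }\Gamma^\succ_\Ww,\qquad
  \WO^-_{Q,\Ww}=\WO^-_{0,\Ww}\,S_{Q_\Ww}\ \text{ on }\Gamma^\prec_\Ww.
\end{equation}
\end{Thm}

\subsection{Proof of the Identity}\label{sec:proof}

Given bounded operators $A_1,\dots,A_n$, we set
\begin{equation}\label{eq:T}
  T(G):=\int\dd x_1\cdots\dd x_n\,\check G(x_1,\dots,x_n)\,
  \alpha_{x_1}(A_1)\cdots\alpha_{x_n}(A_n)\Omega,\qquad G\in\Sch(\R^{nd}).
\end{equation}
Since $\|T(G)\|\leq\|\check G\|_1\prod_k\|A_k\|$, the map $T:\Sch(\R^{nd})\to\Hi$ is continuous. In
particular it commutes with integrals which converge in $\Sch$. On product functions,
$T(g_1\ots g_n)=A_1[g_1]\cdots A_n[g_n]\Omega$. The first lemma expresses products of warped
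operators through the same $T$.

\begin{Lem}\label{lem:twist}
Let $\phi\in\Sch(\R^d)$, $D_k:=(A_k[\phi])_Q$ and $g_k\in\Cc(\R^d)$. Then
\begin{equation}\label{eq:twist}
  D_1[g_1]\cdots D_n[g_n]\Omega=T\big(\sigma_Q\cdot(\phi g_1)\ots(\phi g_n)\big).
\end{equation}
\end{Lem}

\begin{proof}
Let $T'$ be the map \eqref{eq:T} for $A_2,\dots,A_n$, let $G\in\Cc(\R^{(n-1)d})$ be a function of
$p_2,\dots,p_n$, and put $r:=p_2+\dots+p_n$. (For $n=1$ read $G=1$, $T'(G)=\Omega$, $r=0$.) We have
$U(x)T'(G)=T'(\ee^{\ii r\cdot x}G)$, and hence $F(P)T'(G)=T'(F(r)G)$ for $F\in\Cc(\R^d)$. So $T'(G)$
has bounded energy. For $h\in\Sch(\R^d)$, \eqref{eq:smear} gives
\[
  U(x)\,\alpha_{Qy}(A_1[h])\,T'(G)=T\big(\ee^{\ii a\cdot y+\ii b\cdot x}\,h\otimes G\big),
  \qquad a:=-Qp_1,\quad b:=p_1+r.
\]
We insert this into \eqref{eq:warp} with $\eta(x,y)=\theta(x)\theta(y)$, where $\theta\in\Sch(\R^d)$
and $\theta(0)=1$. The integral equals $T(I_\epsilon\cdot h\otimes G)$, where
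\[
  I_\epsilon=\int\frac{\dd x\,\dd y}{(2\pi)^d}\,\theta(\epsilon x)\theta(\epsilon y)\,
  \ee^{-\ii x\cdot(y-b)+\ii a\cdot y}
  =\int\dd z\,\check\theta(z)\,\theta(\epsilon b+\epsilon^2z)\,\ee^{\ii a\cdot(b+\epsilon z)}.
\]
Here we integrated over $x$ and substituted $y=b+\epsilon z$. The last expression shows that
$I_\epsilon\to\ee^{\ii a\cdot b}$ locally uniformly with all derivatives, and that each derivative is
polynomially bounded, uniformly in $0<\epsilon\leq1$. Therefore $I_\epsilon\cdot h\otimes G$ converges
in $\Sch$. By antisymmetry $a\cdot b=p_1\cdot Qr$, so
\[
  (A_1[h])_Q\,T'(G)=T\big(\ee^{\ii p_1\cdot Qr}\,h\otimes G\big).
\]
For $h=e_x\phi$ the operator on the left is $\alpha_x(D_1)$. Integration against $\check g_1(x)$ yields
\[
  D_1[g_1]\,T'(G)=T\big(\ee^{\ii p_1\cdot Qr}\,(\phi g_1)\otimes G\big).
\]
Since $\sigma_Q(p_1,\dots,p_n)=\ee^{\ii p_1\cdot Qr}\sigma_Q(p_2,\dots,p_n)$, the claim follows by
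induction on $n$.
\end{proof}

The second lemma supplies the exchange of limits.

\begin{Lem}\label{lem:ubp}
Let $O=O_1\times\dots\times O_n$ with open sets $O_k\subset\R^d$, and let $R_j:\Cc(O)\to\Hi$,
$j\in\mathbb N$, be continuous linear maps. If $R_j(h_1\ots h_n)\to0$ for all $h_k\in\Cc(O_k)$, then
$R_j(G)\to0$ for all $G\in\Cc(O)$.
\end{Lem}

\begin{proof}
Choose $\gamma_k\in\Cc(O_k)$ with $\gamma_1\ots\gamma_n=1$ on $\supp G$. Let $X$ be the Fr\'echet space
of tuples $h=(h_1,\dots,h_n)$ of smooth functions with $\supp h_k\subset\supp\gamma_k$, and put
\[
  q(h):=\sup_j\|R_j(h_1\ots h_n)\|<\infty.
\]
The closed sets $\{q\leq c\}$, $c\in\mathbb N$, cover $X$. By Baire's theorem one of them contains a set
$w+V$, where $w\in X$ and $V=\{h:\max_k\|h_k\|_{C^N}\leq\delta\}$ for some $N$ and $\delta>0$. The
identity
\[
  h_1\ots h_n=\sum_{\nu\in\{0,1\}^n}(-1)^{n-\nu_1-\dots-\nu_n}\,(w_1+\nu_1h_1)\ots(w_n+\nu_nh_n)
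\]
gives $q\leq2^nc$ on $V$. By homogeneity, $q(h)\leq2^nc\,\delta^{-n}\prod_k\|h_k\|_{C^N}$ on $X$. In
particular
\begin{equation}\label{eq:bound}
  \sup_j\|R_j(e_{x_1}\gamma_1\ots e_{x_n}\gamma_n)\|\leq C\prod_k(1+|x_k|)^N,
\end{equation}
with Euclidean norms $|x_k|$. Fourier inversion of the first factor in $G=G\cdot\gamma_1\ots\gamma_n$ gives
\[
  R_j(G)=\int\dd x_1\cdots\dd x_n\,\check G(x_1,\dots,x_n)\,R_j(e_{x_1}\gamma_1\ots e_{x_n}\gamma_n).
\]
The integrand tends to zero pointwise by assumption. As $\check G$ is a Schwartz function,
\eqref{eq:bound} provides an integrable majorant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Q=Q_\Ww$. Let $A_k\in\Alg^0(\Ww)$ be swappable, and let $g_k\in\Cc(\Nn)$ satisfy
$\supp g_1\succ\dots\succ\supp g_n$. By totality it suffices to prove the outgoing identity on
\[
  \Psi:=g_1(P)A_1\Omega\ots g_n(P)A_n\Omega.
\]
Let $T$ be given by \eqref{eq:T}, and put $T_\tau(G):=T(u_\tau^{\otimes n}G)$ and $g:=g_1\ots g_n$.

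\emph{The deformed model.} Take $\check\phi\in\Cc(\Ww)$ non-negative, of integral one, and supported so
close to the origin that $\phi$ has no zero on any $\supp g_k$. The regular operator $A_k[\phi]$ belongs
to $\Alg^0(\Ww)$, since $\Ww+\Ww\subset\Ww$. The regular operator $A_k^\perp[\phi]$ is localized in a
translate of $\Ww'$, since $\supp\check\phi$ is compact. Hence $D_k:=(A_k[\phi])_Q$ is swappable in the
deformed model, because
\[
  D_k\Omega=\phi(P)A_k\Omega=\phi(P)A_k^\perp\Omega=(A_k^\perp[\phi])_{-Q}\,\Omega.
\]
Moreover $(g_k/\phi)(P)D_k\Omega=g_k(P)A_k\Omega$. Theorem~\ref{thm:hr} for $\Alg^Q$ and
Lemma~\ref{lem:twist} now give
\begin{equation}\label{eq:step1}
  \WO^+_{Q,\Ww}\Psi=\lim_{\tau\to\infty}D_1[u_\tau g_1/\phi]\cdots D_n[u_\tau g_n/\phi]\Omega
  =\lim_{\tau\to\infty}T_\tau(\sigma_Qg).
\end{equation}

\emph{The initial model.} Choose open sets $O_1\succ\dots\succ O_n$ with
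$\supp g_k\subset O_k\subset\Nn$, and let $\Phi:=E(H_m)A_1\Omega\ots E(H_m)A_n\Omega$. For
$G\in\Cc(O_1\times\dots\times O_n)$ the vector $G(P_1,\dots,P_n)\Phi$ lies in $\Gamma^\succ_\Ww$ and has
norm at most $\|G\|_\infty\|\Phi\|$. So
\[
  R_\tau(G):=T_\tau(G)-\WO^+_{0,\Ww}\,G(P_1,\dots,P_n)\Phi
\]
is continuous in $G$. Theorem~\ref{thm:hr} for $\Alg^0$ states that $R_\tau(G)\to0$ if $G$ is a product
function. By Lemma~\ref{lem:ubp}, applied along any sequence $\tau_j\to\infty$, this holds for every $G$.
The choice $G=\sigma_Qg$ gives
\begin{equation}\label{eq:step2}
  \lim_{\tau\to\infty}T_\tau(\sigma_Qg)=\WO^+_{0,\Ww}S_Q\Psi.
\end{equation}
Together, \eqref{eq:step1} and \eqref{eq:step2} prove the outgoing identity. For the incoming one, reverse
the ordering and let $\tau\to-\infty$.
\end{proof}

\subsection{$S$-Matrices and Transitions between Wedges}

The scattering data are the operators $(\WO^{\varepsilon_2}_{\Ww_2})^*\WO^{\varepsilon_1}_{\Ww_1}$, where
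$\Ww_1,\Ww_2$ are centered wedges and $\varepsilon_1,\varepsilon_2\in\{+,-\}$. The $S$-matrices correspond to
$(\varepsilon_2,\varepsilon_1)=(+,-)$ and the wedge-transition maps to $\varepsilon_1=\varepsilon_2$.
Substituting \eqref{eq:main}, we recover all of them at once.

\begin{Cor}\label{cor:S}
$(\WO^{\varepsilon_2}_{Q,\Ww_2})^*\,\WO^{\varepsilon_1}_{Q,\Ww_1}
=S_{-Q_{\Ww_2}}\,(\WO^{\varepsilon_2}_{0,\Ww_2})^*\,\WO^{\varepsilon_1}_{0,\Ww_1}\,S_{Q_{\Ww_1}}$.
\end{Cor}

\section{Stability of Asymptotic Completeness}

A wave operator is \emph{asymptotically complete} if its range is dense in $\Hi$. A wQFT has \emph{ordered
asymptotic completeness} if this holds for $\WO^+_\Ww$ and $\WO^-_\Ww$ and all centered wedges $\Ww$.

\begin{Thm}\label{thm:ac}
The operators $\WO^\pm_{Q,\Ww}$ and $\WO^\pm_{0,\Ww}$ have the same range. In particular, one of them is
asymptotically complete if and only if the other is.
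\end{Thm}

\begin{proof}
By Theorem~\ref{thm:main} they differ by a unitary of their common domain.
\end{proof}

\section{Application to the Grosse-Lechner Models}

Let now $\Hi$ be the bosonic Fock space over $\Hi_1=L^2(\R^s)$, and let $\varphi$ be the free scalar field of
mass $m$. The algebras $\Alg^0(\Ww)$ generated by the Weyl operators $\ee^{\ii\varphi(h)}$, with real $h$
supported in $\Ww$, form a wQFT with $M=2m$; for wedge duality see \cite{BW75,BGL02}. Its deformations with
$Q\neq0$ are the GL-models. We define
\begin{equation}
  I^\succ_\Ww:\Gamma^\succ_\Ww\to\Hi,\qquad
  \psi_1\ots\psi_n\mapsto a^*(\psi_1)\cdots a^*(\psi_n)\Omega,
\end{equation}
and $I^\prec_\Ww$ by the same formula. On $n$-particle vectors, $I^\succ_\Ww$ is $\sqrt{n!}$ times the
symmetrization of a function supported in the sector \eqref{eq:sector}. The $n!$ permuted sectors are
disjoint. They fill $\R^{ns}$ up to a null set, because $v$ is strictly increasing in $p^1$. Hence
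$I^\succ_\Ww$ is unitary, and so is $I^\prec_\Ww$.

The next statement is the familiar triviality of scattering for the free field. We include a proof, since
our scattering states are built from bounded operators.

\begin{Prop}\label{prop:free}
For the free field, $\WO^+_{0,\Ww}=I^\succ_\Ww$ and $\WO^-_{0,\Ww}=I^\prec_\Ww$.
\end{Prop}

\begin{proof}
Choose a real $h\in\Cc(\Ww)$ with $\xi:=\varphi(h)\Omega\neq0$. The operator $A:=\ee^{\ii\varphi(h)}$ is
swappable with $A^\perp=A$. The vector $E(H_m)A\Omega$ is a non-zero multiple of $\xi$, which is a
real-analytic Schwartz function and so vanishes only on a null set. It therefore suffices to consider products
of the vectors $\psi_k=g_k(P)A\Omega$, where the $g_k\in\Cc(\Nn)$ have ordered supports.

Let $\Theta:=\ee^{a^*(\zeta)}\Omega$ with $\zeta\in\Hi_1$, and $\Delta(y):=\langle\xi,U(y)\xi\rangle$. The Weyl
relations give
\begin{equation}\label{eq:weyl}
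  \langle\Theta,\alpha_{x_1}(A)\cdots\alpha_{x_n}(A)\Omega\rangle
  =\prod_k\langle\Theta,\alpha_{x_k}(A)\Omega\rangle\prod_{j<k}\ee^{-\Delta(x_k-x_j)},
\end{equation}
and all factors are bounded. We integrate this against $\prod_kF_{k\tau}(x_k)$, where
$F_{k\tau}:=(u_\tau g_k)\check{\ }$.

Put $\mathcal V_k:=\{(1,\mathbf p/\omega(\mathbf p)):p\in\supp g_k\}$ and fix $\delta>0$. The functions
$F_{k\tau}$ are uniformly bounded. By non-stationary phase, $F_{k\tau}(x)=O((|\tau|+|x|)^{-N})$ for every $N$
outside the $\delta|\tau|$-neighbourhood of $\tau\mathcal V_k$. Thus $\|F_{k\tau}\|_1=O(|\tau|^d)$, and only these
neighbourhoods contribute to the limit. If $\delta$ is small, the ordering implies that on them $y=x_k-x_j$
satisfies $|y^1|\geq4\delta|\tau|\geq2|y^0|$ for $j\neq k$. Integration by parts in $p^1$ then gives
$\Delta(y)=O(|\tau|^{-N})$ for every $N$. So the last product in \eqref{eq:weyl} can be replaced by $1$ in the
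limit, and
\[
  \langle\Theta,\WO^\pm_{0,\Ww}\,\psi_1\ots\psi_n\rangle
  =\prod_k\langle\Theta,\psi_k\rangle=\prod_k\langle\zeta,\psi_k\rangle
  =\langle\Theta,a^*(\psi_1)\cdots a^*(\psi_n)\Omega\rangle.
\]
The vectors $\Theta$ are total in $\Hi$, which proves the claim.
\end{proof}

\begin{Thm}
The GL-models have ordered asymptotic completeness in every dimension $d\geq2$. Let $Z$ reverse the order of
the tensor factors. Then on $\Gamma^\prec_\Ww$ the $S$-matrices for opposite and for equal wedges are
\begin{equation}\label{eq:SGL}
  (\WO^+_{Q,\Ww'})^*\,\WO^-_{Q,\Ww}=S_{2Q_\Ww}=\prod_{j<k}\ee^{2\ii P_j\cdot Q_\Ww P_k},\qquad
  (\WO^+_{Q,\Ww})^*\,\WO^-_{Q,\Ww}=Z\,S_{2Q_\Ww}.
\end{equation}
\end{Thm}

\begin{proof}
The free wave operators are unitary by Proposition~\ref{prop:free}, so Theorem~\ref{thm:ac} gives completeness.
The first formula follows from Corollary~\ref{cor:S}, since $I^\succ_{\Ww'}=I^\prec_\Ww$ and $Q_{\Ww'}=-Q_\Ww$.
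For the second, use $I^\prec_\Ww=I^\succ_\Ww Z$ and $S_{-Q}Z=ZS_Q$.
\end{proof}

The $S$-matrix \eqref{eq:SGL} factorizes into two-particle phases. It is non-trivial for every $n\geq2$, as
$\sum_{j<k}p_j\cdot Q_\Ww p_k$ is a non-constant analytic function on $H_m^n$ when $Q_\Ww\neq0$.

\section{Conclusions}

We have derived the wave operator identity of \cite{DD23} from the statement of the Haag-Ruelle theorem, one
Fourier integral and the uniform boundedness principle. Locality enters this derivation only through
Theorems~\ref{thm:bls} and~\ref{thm:hr}. The price is that the constants in \eqref{eq:bound} are not explicit,
which does not affect the result.

The exchange of limits \eqref{eq:step2} uses no property of $\sigma_Q$ except smoothness. It may therefore also
be useful for the more general multiplicative deformations of Lechner \cite{Le12}. This would require a version
of Theorem~\ref{thm:hr} for the unbounded fields of those models, which we have not considered here.

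\end{document}
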